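\documentclass[11pt]{article}

\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\tri{\boxslash}
\newcommand\tr{\mathsf{T}}
\DeclareMathOperator{\rd}{rd}

\begin{document}
\title{A short proof of the pivot-minor theorem for rank-depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ahn, Hendrey, Kwon, and Oum showed that a graph has bounded rank-depth if it excludes, as pivot-minors, both a path and a pair of cliques joined by a half graph.
Their argument starts from M\"ahlmann's list of unavoidable induced subgraphs for large shrub-depth.
We give a short proof that starts from the definition of rank-depth and uses only Ramsey's theorem and elementary linear algebra.
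\end{abstract}

\section{Introduction}

Long paths are the only obstruction to small tree-depth, see~\cite{NO2012}.
Two extensions of tree-depth to dense graphs have been studied: the shrub-depth of Ganian et al.~\cite{GHNOOR2012} and the rank-depth of DeVos, Kwon, and Oum~\cite{DKO2020}.
They are bounded on the same classes of graphs~\cite{DKO2020}.
Paths remain the only obstruction for these parameters if we work with vertex-minors.

\begin{theorem}[Kwon, McCarty, Oum, and Wollan~\cite{KMOW2021}]\label{thm:vertex-minor}
For each positive integer~$t$, the graphs with no vertex-minor isomorphic to the $t$-vertex path~$P_t$ have bounded rank-depth.
\end{theorem}

The proof in~\cite{KMOW2021} relies on the grid theorem for vertex-minors~\cite{GKMW2023}.
Ossona de Mendez, Pilipczuk, and Siebertz~\cite{OPS2025} proved an analogous statement for first-order transductions.
For pivot-minors, a second obstruction is needed.
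Let $K_t\tri K_t$ be the graph formed by two cliques of size~$t$ with a half graph between them.
Kwon, McCarty, Oum, and Wollan observed that these graphs have unbounded rank-depth and no $P_5$ pivot-minor, and asked whether this completes the list.
The following strengthening of Theorem~\ref{thm:vertex-minor} says that it does.

\begin{theorem}[Ahn, Hendrey, Kwon, and Oum~\cite{AHKO2025}]\label{thm:main}
For each positive integer~$t$, there is an integer~$f(t)$ such that every graph of rank-depth at least~$f(t)$ contains $P_t$ or $K_t\tri K_t$ as a pivot-minor.
\end{theorem}

The proof in~\cite{AHKO2025} has two parts.
The first is a theorem of M\"ahlmann~\cite{Mahlmann2025}, by which a graph of large rank-depth has an induced subgraph that is a large flipped half graph or a flipped union of many long paths.
That theorem in turn depends on the characterization of bounded shrub-depth by flip-flatness, due to Dreier, M\"ahlmann, and Toru\'nczyk~\cite{DMT2024}.
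The second part, which takes up most of~\cite{AHKO2025}, removes the flips one at a time through a case analysis of pivots.

We give a self-contained proof of Theorem~\ref{thm:main} that replaces both parts.
For the first, we find a flipped half graph or a flipped union of two long paths by a direct Ramsey argument.
For the second, we invert the adjacency matrix.
The inverse is the adjacency matrix of a pivot-minor, and for a flipped union of \emph{two} paths it has a closed form that exhibits a large half graph, whatever the flips are.
We make no attempt to keep~$f$ small.

Several ingredients come from earlier work.
The coloring of $4$-tuples in Section~\ref{sec:flips} adapts the proof by Galvin, Rival, and Sands~\cite{GRS1982} that a graph with a long path has a long induced path or a large complete bipartite subgraph.
Lemma~\ref{lem:links} is a variant, with a short direct proof, of the metric conversion lemma of Bonnet et al.~\cite{Bonnet2025}.
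The idea of considering simultaneously all flips defined by a growing set of vertices comes from the Flipper game of Gajarsk\'y et al.~\cite{Flipper2023}.
Nested connected pieces of large rank-depth are used in~\cite{KMOW2021}, and the pigeonhole argument of Lemma~\ref{lem:scattered} follows~\cite{Mahlmann2025}.

Section~\ref{sec:preliminaries} contains the definitions and three standard lemmas.
In Section~\ref{sec:flips}, we find the induced subgraphs.
In Section~\ref{sec:pivots}, we turn them into the required pivot-minors, and in Section~\ref{sec:proof}, we deduce Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:preliminaries}

All graphs are finite and simple, and all matrices are over the binary field~$\mathbb F_2$.
We write $[n]:=\{1,\ldots,n\}$.
For a graph~$G$, we write $G[X]$ for the subgraph induced on~$X$ and $A_G$ for the adjacency matrix.
If $X=(x_1,\ldots,x_\ell)$ and $Y=(y_1,\ldots,y_m)$ are tuples of vertices, possibly with repetitions, then $A_G[X,Y]$ is the $\ell\times m$ matrix whose $(p,q)$-entry is $A_G(x_p,y_q)$.
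We use the same letter for a tuple and for its set of entries.

Ramsey's theorem~\cite{Ramsey1930} states that for all positive integers $r,c,m$, there is~$N$ such that every coloring of the $r$-subsets of~$[N]$ with $c$ colors is constant on the $r$-subsets of some $m$-set.

\subsection{Half graphs}

Let $G$ and $H$ be disjoint graphs with vertices $u_1,\ldots,u_t$ and $v_1,\ldots,v_t$, respectively.
The graph $G\tri H$ consists of $G$, $H$, and the edges $u_iv_j$ with $i\ge j$.
It is a \emph{flipped half graph of order~$t$} if each of $G$ and~$H$ is complete or edgeless.

\begin{lemma}\label{lem:half}
For all positive integers $t$ and~$\ell$, there is an integer $h=h(t,\ell)$ with the following property.
If $X_1,\ldots,X_h$ are $\ell$-tuples of vertices of a graph~$G$ and $A_G[X_i,X_j]$ is non-symmetric for all $i<j$, then $G$ has an induced flipped half graph of order~$t$.
\end{lemma}
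\begin{proof}
By Ramsey's theorem, if $h$ is large, then there are a subsequence, which we renumber as $X_0,\ldots,X_{2t+1}$, and a matrix~$F$ such that $A_G[X_i,X_j]=F$ for all $i<j$.
Choose $p,q$ with $F(p,q)=1$ and $F(q,p)=0$, and let $x_i$ and $y_i$ be the $p$-th and $q$-th entries of~$X_i$.
For $i\neq j$, the vertices $x_i$ and~$y_j$ are adjacent exactly when $i<j$.

For $i\in[t]$, put $u_i:=y_{2i}$ and $v_i:=x_{2i-1}$.
Then $u_i$ and $v_j$ are adjacent exactly when $i\ge j$.
In particular, the $u_i$ are distinct and so are the~$v_j$.
Also $u_i\neq v_j$, because $v_j$ is adjacent to exactly one of $y_0$ and~$y_{2t+1}$, while $u_i$ is adjacent to both or neither.
Finally, each of $\{u_1,\ldots,u_t\}$ and $\{v_1,\ldots,v_t\}$ is a clique or an independent set, according to the values of $F(q,q)$ and $F(p,p)$.
\end{proof}

\subsection{Pivot-minors}

Let $uv$ be an edge of a graph with adjacency matrix~$A$.
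\emph{Pivoting}~$uv$ produces the graph on the same vertex set whose adjacency matrix~$A'$ satisfies $A'(u,v)=1$ and, for all $w,z\notin\{u,v\}$,
\begin{gather*}
A'(u,w)=A(v,w),\qquad A'(v,w)=A(u,w),\\
A'(w,z)=A(w,z)+A(w,u)A(v,z)+A(w,v)A(u,z).
\end{gather*}
This agrees with the definition by three local complementations, see Oum~\cite{Oum2005}.
A graph~$G$ contains~$H$ as a \emph{pivot-minor} if some sequence of pivots and vertex deletions turns~$G$ into a graph isomorphic to~$H$.

The only property of pivots that we need is the following known one, see for instance Van den Nest and De Moor~\cite[Section~5.5]{VD2005}.

\begin{lemma}\label{lem:inverse}
If $A_G$ is non-singular, then $A_G^{-1}$ is the adjacency matrix of a pivot-minor of~$G$.
\end{lemma}
\begin{proof}
With $A$ and $A'$ as above, consider the system $y=Ax$.
Solve the equations indexed by $u$ and~$v$ for $x_v$ and~$x_u$, respectively, and substitute into the others.
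The result is the equivalent system $y'=A'x'$, where $x',y'$ arise from $x,y$ by exchanging $x_w$ with~$y_w$ for each $w\in\{u,v\}$.

Starting from~$G$, keep pivoting an edge with two previously unused ends while one exists.
Let $G'$ be the final graph and $X$ the set of used vertices.
Then $y=A_Gx$ is equivalent to $y'=A_{G'}x'$, where now $x_w$ and $y_w$ are exchanged for each $w\in X$.
Suppose that some vertex~$z$ is not in~$X$.
Take $x'$ to be the unit vector at~$z$.
All neighbors of~$z$ in~$G'$ lie in~$X$, so $y':=A_{G'}x'$ vanishes outside~$X$.
Thus $y=0$ and $x_z=1$, although $A_G$ is non-singular.
Hence $X=V(G)$, and so $A_{G'}=A_G^{-1}$.
\end{proof}

\subsection{Rank-depth}

The \emph{cut-rank} $\rho_G(X)$ of a set $X\subseteq V(G)$ is the rank of $A_G[X,V(G)\setminus X]$.
The \emph{width} of a partition of~$V(G)$ is the largest cut-rank of a union of its parts.
A \emph{$(k,r)$-decomposition} of~$G$ is a tree~$T$ of radius at most~$r$ with leaf set~$V(G)$ such that, for each non-leaf node~$z$, the components of $T-z$ induce a partition of~$V(G)$ of width at most~$k$.
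The \emph{rank-depth} $\rd(G)$ is the least~$k$ for which $G$ has a $(k,k)$-decomposition, with $\rd(G):=0$ when $\abs{V(G)}\le1$.

The next lemma is of the same kind as those in~\cite[Section~2]{KMOW2021}.

\begin{lemma}\label{lem:depth}
Let $k\ge1$ and let $G$ be a graph with at least one vertex.
Every partition of~$V(G)$ of width at most~$k$ has a part~$C$ with $\rd(G[C])\ge\rd(G)-k$.
\end{lemma}
\begin{proof}
We may assume that there are at least two parts.
Let $d$ be the maximum of $\rd(G[C])$ over all parts~$C$.
If $\abs C\ge2$, then let $T_C$ be a $(d,d)$-decomposition of~$G[C]$, rooted at a non-leaf node within distance~$d$ of all nodes; for $\abs C=2$, use a three-node path.
If $\abs C=1$, then let $T_C$ be a single node.
Join all the roots to a new node~$r$ to obtain a tree~$T$ of radius at most $d+1$.

The partition at~$r$ has width at most~$k$.
Let $Y$ be a union of parts of the partition of~$V(G)$ at a non-leaf node~$z$ of some~$T_C$.
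As $Y$ and its complement have the same cut-rank, we may assume that $Y$ avoids the component of $T-z$ containing~$r$.
Then $Y$ is a union of parts of the partition of~$C$ given by $T_C-z$, so $\rho_G(Y)\le\rho_{G[C]}(Y)+\rho_G(C)\le d+k$.
Therefore $\rd(G)\le d+k$.
\end{proof}

\section{Flipped graphs from large rank-depth}\label{sec:flips}

Let $\mathcal P$ be a partition of~$V(G)$.
A graph~$H$ on~$V(G)$ is a \emph{$\mathcal P$-flip} of~$G$ if there is a symmetric function $\varphi:V(G)^2\to\mathbb F_2$, constant on $P\times P'$ for all $P,P'\in\mathcal P$, such that
\[
A_H(u,v)=A_G(u,v)+\varphi(u,v)\qquad\text{for all distinct $u,v\in V(G)$.}
\]
It is a \emph{$k$-flip} if this holds for some~$\mathcal P$ with at most $k$ parts.
In that case the components of~$H$ form a partition of width at most~$k$ in~$G$.
Indeed, if $X$ is a union of components, then $A_G$ agrees with~$\varphi$ on $X\times(V(G)\setminus X)$, and so this submatrix has at most $k$ distinct rows.

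Let $2P_n$ be the disjoint union of two paths $x_1\cdots x_n$ and $y_1\cdots y_n$.
A \emph{flipped $2P_n$} is a $\mathcal P$-flip of~$2P_n$ for $\mathcal P=\{\{x_i,y_i\}:i\in[n]\}$.
The goal of this section is the following proposition, which is the two-path case of M\"ahlmann's theorem.

\begin{proposition}\label{prop:induced}
For all positive integers $t$ and~$n$, there is an integer $g(t,n)$ such that every graph of rank-depth at least $g(t,n)$ has an induced flipped half graph of order~$t$ or an induced flipped~$2P_n$.
\end{proposition}

We need two lemmas.

\begin{lemma}\label{lem:scattered}
Let $G$ be a graph with no induced flipped~$2P_n$, and let $H$ be a connected induced subgraph of a $k$-flip of~$G$.
If $R$ is a set of vertices at pairwise distance at least~$2n$ in~$H$, then $\abs R\le k^n$.
\end{lemma}
\begin{proof}
Suppose that $\abs R>k^n$.
For each $x\in R$, take the first $n$ vertices of a shortest path in~$H$ from~$x$ to another vertex of~$R$.
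The resulting paths are induced in~$H$, and any two are at distance at least $2n-2(n-1)=2$.
Two of them visit the same sequence of parts of the partition defining the flip.
Their vertices induce a flipped~$2P_n$ in~$G$, a contradiction.
\end{proof}

For $S\subseteq V(G)$, write $u\equiv_S v$ if $u$ and $v$ have the same neighbors in~$S$ in the graph~$G$.
This equivalence relation has at most $2^{\abs S}$ classes.
A flip of~$G$ with respect to these classes is called \emph{$S$-definable}.
An \emph{$S$-link} between $u$ and~$v$ is a set $Q\subseteq V(G)$ containing $u$ and~$v$ such that $H[Q]$ has a path from $u$ to~$v$ for \emph{every} $S$-definable flip~$H$ of~$G$.
Two properties are immediate.
\begin{itemize}
\item The union of an $S$-link between $u$ and~$w$ and an $S$-link between $w$ and~$v$ is an $S$-link between $u$ and~$v$.
\item If $S\subseteq S'$, then every $S$-definable flip is $S'$-definable, so every $S'$-link is an $S$-link.
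\end{itemize}

\begin{lemma}\label{lem:links}
For every set $S$ of at most $s$ vertices of a graph~$G$, there is a $2^{s+2^s}$-flip $G_S$ of~$G$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item every vertex of~$S$ is isolated in~$G_S$, and
\item for every edge $uv$ of~$G_S$, there is an $S$-link between $u$ and~$v$ of size at most~$4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A:=A_G$.
Call a pair $(u,v)\in V(G)^2$ \emph{tight} if there are \emph{witnesses} $u'\equiv_S u$ and $v'\equiv_S v$ with
\[
A(u,v)\neq A(u,v')=A(u',v')=A(u',v).
\]
The four vertices need not be distinct.
Tightness is symmetric, and no tight pair has $u\in S$, since then $A(u,v)=A(u,v')$.
Moreover, for a tight pair and its witnesses, $\{u,v,u',v'\}$ is an $S$-link between $u$ and~$v$.
To see this, note that the function~$\varphi$ of an $S$-definable flip takes the same value on the four displayed pairs.
So $A+\varphi$ equals~$1$ either on the first pair or on all of the other three.
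Hence, in one of the sequences $u,v$ and $u,v',u',v$, any two consecutive vertices are equal or adjacent in the flip.

It therefore suffices to find a $2^{s+2^s}$-flip all of whose edges are tight.
Let $S^+$ consist of~$S$ and one vertex from each class of~$\equiv_S$.
We claim that
\begin{quote}
if $u\equiv_{S^+}u'$, $v\equiv_{S^+}v'$, $A(u,v)=1$, and $A(u',v')=0$, then $(u,v)$ or $(u',v')$ is tight.
\end{quote}
If $A(u,v')=A(u',v)$, then one of the two pairs is tight, with the other as its witnesses.
Otherwise, by exchanging $u,u'$ with $v,v'$ if necessary, we may assume that $A(u,v')=1$ and $A(u',v)=0$.
Choose $w\in S^+$ with $w\equiv_S v$.
Then $A(u,w)=A(u',w)$.
If this value is~$0$, then $(u,v)$ is tight with witnesses $u',w$.
If it is~$1$, then $(u',v')$ is tight with witnesses $u,w$.
This proves the claim.

By the claim, for any classes $P,P'$ of~$\equiv_{S^+}$, the matrix~$A$ is constant on the non-tight pairs in $P\times P'$.
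Let $\varphi$ take this value on all of $P\times P'$, or the value~$0$ if there are no such pairs.
Then $\varphi$ is symmetric, and every edge of the resulting flip~$G_S$ is tight.
\end{proof}

To prove Proposition~\ref{prop:induced}, we find many vertices that are pairwise joined by small links, each of which is a link with respect to all vertices of the earlier links.
Ramsey's theorem then gives one flip, with few parts, in which some of these links form a long chain.

\begin{proof}[Proof of Proposition~\ref{prop:induced}]
Let $\ell:=16n$ and $M:=\max\{2h(t,\ell),\,2n(2^{\ell n}+1)\}$.
Choose $N$ so that every coloring of the $4$-subsets of~$[N]$ with $2^{\ell^2}$ colors is constant on the $4$-subsets of some $(M+2)$-set.
Define
\[
s_1:=0,\qquad k_j:=2^{s_j+2^{s_j}},\qquad s_{j+1}:=s_j+k_j^n(1+js_j\ell),\qquad g(t,n):=1+k_1+\cdots+k_N.
\]
Suppose that $\rd(G)\ge g(t,n)$ and that $G$ has neither of the required induced subgraphs.

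\medskip\noindent\emph{Finding the links.}
Let $C_0:=V(G)$ and $S_1:=\emptyset$.
For $j=1,\ldots,N$, given $C_{j-1}$ and a set~$S_j$ with $\abs{S_j}\le s_j$, take the $k_j$-flip $G_{S_j}$ from Lemma~\ref{lem:links} and proceed as follows.
\begin{enumerate}[label=(\alph*)]
\item The graph $G_{S_j}[C_{j-1}]$ is a $k_j$-flip of $G[C_{j-1}]$.
By Lemma~\ref{lem:depth}, it has a component~$H_j$ whose vertex set~$C_j$ satisfies $\rd(G[C_j])\ge\rd(G[C_{j-1}])-k_j$.
\item Let $R_j$ be a maximal subset of~$C_j$ whose vertices are at pairwise distance at least~$2n$ in~$H_j$.
By Lemma~\ref{lem:scattered}, $\abs{R_j}\le k_j^n$.
\item For all $i<j$, $x\in R_i$, and $y\in R_j$, select one $S_i$-link between $x$ and~$y$ of size at most~$\ell$, if there is any.
Let $S_{j+1}$ be the union of $S_j$, $R_j$, and the selected links.
As $R_i\subseteq S_j$ for $i<j$, we have $\abs{S_{j+1}}\le s_{j+1}$.
\end{enumerate}
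Since $\rd(G[C_N])\ge1$, the set~$C_N$, and hence each~$C_j$, has at least two vertices.
Thus $C_j$ is disjoint from~$S_j$ by Lemma~\ref{lem:links}(i), and so $R_1,\ldots,R_N$ are pairwise disjoint.

Fix $w\in C_N$.
For each~$j$, the maximality of~$R_j$ gives a vertex $v_j\in R_j$ at distance less than~$2n$ from~$w$ in~$H_j$.
By Lemma~\ref{lem:links}(ii), there is an $S_j$-link between $v_j$ and~$w$ of size at most~$8n$.
For $i<j$, the union of these links for $v_i$ and~$v_j$ is an $S_i$-link between $v_i$ and~$v_j$ of size at most~$\ell$, because $S_i\subseteq S_j$.
So such a link was selected in~(c).
To summarize, $v_1,\ldots,v_N$ are distinct, and
\begin{equation}\label{eq:links}
\text{for all $i<j$, there is an $S_i$-link $Q_{i,j}\subseteq S_{j+1}$ between $v_i$ and $v_j$ with $\abs{Q_{i,j}}\le\ell$.}
\end{equation}

\noindent\emph{Making the links homogeneous.}
List each $Q_{i,j}$ as an $\ell$-tuple, repeating vertices if necessary.
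Color each $4$-subset $\{i<j<i'<j'\}$ of~$[N]$ by the matrix $A_G[Q_{i,j},Q_{i',j'}]$.
Let $i_0<\cdots<i_{M+1}$ form a set all of whose $4$-subsets have the same color~$F$.
Put $z_a:=v_{i_a}$, and put $X_a:=Q_{i_a,i_{a+1}}$ for $0\le a\le M$.
Then
\begin{equation}\label{eq:F}
A_G[X_a,X_b]=F\qquad\text{whenever $b\ge a+2$.}
\end{equation}
By Lemma~\ref{lem:half} applied to $X_0,X_2,X_4,\ldots$, the matrix~$F$ is symmetric.

For vertices $u,v$ of~$G$, let $\varphi(u,v):=F(p,q)$ if the vectors $A_G[X_0,u]$ and $A_G[X_0,v]$ equal the $p$-th and $q$-th columns of~$F$, respectively.
Let $\varphi(u,v):=0$ if one of these vectors is not a column of~$F$.
Since $F$ is symmetric, equal columns correspond to equal rows, and so $\varphi$ is well defined and symmetric.
It gives an $X_0$-definable flip~$H$ of~$G$, which is a $2^\ell$-flip.
For $2\le a\le M$, the following hold.
\begin{itemize}
\item $H[X_a]$ has a path from $z_a$ to~$z_{a+1}$.
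Indeed, by~\eqref{eq:links}, $X_a$ is an $S_{i_a}$-link between these vertices and $X_0\subseteq S_{i_1+1}\subseteq S_{i_a}$.
\item $H$ has no edge between $X_a$ and~$X_b$ if $b\ge a+2$.
Indeed, if $u$ is the $p$-th entry of~$X_a$ and $v$ is the $q$-th entry of~$X_b$, then $A_G(u,v)=F(p,q)=\varphi(u,v)$ by~\eqref{eq:F} for the pairs $(a,b)$, $(0,a)$, and $(0,b)$.
\end{itemize}
By the first property, $z_2,\ldots,z_M$ lie in one component~$H'$ of $H[X_2\cup\cdots\cup X_M]$.
Label each vertex of~$H'$ by an index $a\ge2$ such that $X_a$ contains it, giving $z_a$ the label~$a$.
By the second property, the labels of adjacent vertices differ by at most~$1$.
Hence the vertices $z_{2nc}$ with $c\in[2^{\ell n}+1]$ are at pairwise distance at least~$2n$ in~$H'$.
This contradicts Lemma~\ref{lem:scattered} with $k=2^\ell$.
\end{proof}

\section{Pivot-minors from flipped graphs}\label{sec:pivots}

We now handle both outcomes of Proposition~\ref{prop:induced} by inverting their adjacency matrices.
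The first task is to reduce one outcome to the other.

\begin{proposition}\label{prop:two paths}
If $n\ge16h(t,3)+2$, then every flipped~$2P_n$ contains a flipped half graph of order~$t$ as a pivot-minor.
\end{proposition}

We use the classical formulas for tridiagonal matrices, see~\cite{Meurant1992}.
The empty matrix has determinant~$1$.

\begin{lemma}\label{lem:tridiagonal}
Let $n\ge2$ and let $T$ be the sum of the adjacency matrix of the path $1,2,\ldots,n$ and a diagonal matrix.
Let $a_i$ and $b_i$ be the determinants of the principal submatrices of~$T$ on $\{1,\ldots,i-1\}$ and on $\{i+1,\ldots,n\}$, respectively.
\begin{enumerate}[label=\rm(\roman*)]
\item For each $i\in[n-1]$, we have $\det T=a_{i+1}b_i+a_ib_{i+1}$.
\item At least one of $T$ and its principal submatrix on $[n-1]$ is non-singular.
\item If $T$ is non-singular, then $T^{-1}(i,j)=T^{-1}(j,i)=a_ib_j$ for all $i\le j$.
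\end{enumerate}
\end{lemma}
\begin{proof}
A permutation contributing to $\det T$ moves each index by at most~$1$, so it either preserves~$[i]$ or exchanges $i$ and~$i+1$.
The two kinds contribute the two terms in~(i).

Applying~(i) to the principal submatrix on~$[i]$ gives $a_{i+1}=T(i,i)a_i+a_{i-1}$ for $2\le i\le n$.
So $a_{n+1}=a_n=0$ would imply $a_1=0$, whereas $a_1=1$.
This proves~(ii).

For $i\le j$, deleting row~$j$ and column~$i$ of~$T$ leaves a block triangular matrix.
Its diagonal blocks are the principal submatrix on $\{1,\ldots,i-1\}$, a triangular matrix of order $j-i$ with ones on the diagonal, and the principal submatrix on $\{j+1,\ldots,n\}$.
Now (iii) follows from Cramer's rule.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two paths}]
Let $G$ be a flipped~$2P_n$ given by a function~$\varphi$, and let $F(i,j):=\varphi(x_i,x_j)$.
Let $T$ be the matrix as in Lemma~\ref{lem:tridiagonal} with the same diagonal as~$F$.
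By Lemma~\ref{lem:tridiagonal}(ii), after deleting $x_n$ and~$y_n$ and decreasing~$n$ by one if necessary, we may assume that $T$ is non-singular and $n-1\ge16h(t,3)$.
Put $W:=T^{-1}FT^{-1}$.
With the vertices ordered as $x_1,\ldots,x_n,y_1,\ldots,y_n$, we have
\[
A_G=\begin{pmatrix}T+F&F\\F&T+F\end{pmatrix}
\qquad\text{and}\qquad
B:=A_G^{-1}=\begin{pmatrix}T^{-1}+W&W\\W&T^{-1}+W\end{pmatrix},
\]
as one checks by multiplying over~$\mathbb F_2$ and using $TW=FT^{-1}$.
By Lemma~\ref{lem:inverse}, $B$ is the adjacency matrix of a pivot-minor~$G'$ of~$G$.
The flips cancel when we add two blocks of~$B$:
\begin{equation}\label{eq:cancel}
B(x_i,x_j)+B(x_i,y_j)=T^{-1}(i,j)\qquad\text{for all $i,j\in[n]$.}
\end{equation}

Choose a set $J\subseteq[n-1]$ of size $h(t,3)$ on which $(a_i,b_i,a_{i+1},b_{i+1})$ is constant.
For $i<j$ in~$J$, Lemma~\ref{lem:tridiagonal} gives
\[
T^{-1}(i,j+1)+T^{-1}(j,i+1)=a_ib_{j+1}+a_{i+1}b_j=a_ib_{i+1}+a_{i+1}b_i=1.
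\]
By~\eqref{eq:cancel}, it follows that $B(x_i,x_{j+1})\neq B(x_{i+1},x_j)$ or $B(x_i,y_{j+1})\neq B(y_{i+1},x_j)$.
Thus, for the triples $X_i:=(x_i,x_{i+1},y_{i+1})$, the matrix $B[X_i,X_j]$ is non-symmetric for all $i<j$ in~$J$.
By Lemma~\ref{lem:half}, $G'$ has an induced flipped half graph of order~$t$.
\end{proof}

The last lemma is known from Kwon and Oum~\cite{KO2014} and Hlin\v{e}n\'y, Kwon, Obdr\v{z}\'alek, and Ordyniak~\cite{HKOO2016}.
One more inversion proves it.

\begin{lemma}\label{lem:path}
Every flipped half graph of order~$t$ other than $K_t\tri K_t$ contains $P_t$ as a pivot-minor.
\end{lemma}
\begin{proof}
By exchanging the names of $u_i$ and $v_{t+1-i}$ for all~$i$ if necessary, we may assume that $\{v_1,\ldots,v_t\}$ is independent.
Let $L$ be the $t\times t$ matrix with $L(i,j)=1$ exactly when $i\ge j$.
Its inverse~$E$ has $E(i,j)=1$ exactly when $i-j\in\{0,1\}$.
The adjacency matrix of the graph and its inverse are
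\[
\begin{pmatrix}D&L\\L^\tr&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&E^\tr\\E&EDE^\tr\end{pmatrix},
\]
where $D=0$ or $D=L+L^\tr$.
If $D=0$, then the inverse is the adjacency matrix of the path $v_1u_1v_2u_2\cdots v_tu_t$.
Otherwise, its block $EDE^\tr=E^\tr+E$ is the adjacency matrix of the path $v_1v_2\cdots v_t$.
In both cases, Lemma~\ref{lem:inverse} finishes the proof.
\end{proof}

\section{Deducing the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n:=16h(t,3)+2$ and $f(t):=g(t,n)$, and let $G$ be a graph of rank-depth at least~$f(t)$.
By Proposition~\ref{prop:induced}, $G$ has an induced flipped half graph of order~$t$ or an induced flipped~$2P_n$.
By Proposition~\ref{prop:two paths}, in either case $G$ contains a flipped half graph of order~$t$ as a pivot-minor.
By Lemma~\ref{lem:path}, that graph is $K_t\tri K_t$ or contains $P_t$ as a pivot-minor.
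\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AHKO2025}
J.~Ahn, K.~Hendrey, O.~Kwon, and S.~Oum, \emph{Unavoidable pivot-minors in graphs of large rank-depth}, arXiv:2507.12697, 2025.

\bibitem{Bonnet2025}
\'E.~Bonnet, S.~Braunfeld, I.~Eleftheriadis, C.~Geniet, N.~M\"ahlmann, M.~Pilipczuk, W.~Przybyszewski, and S.~Toru\'nczyk, \emph{Separability properties of monadically dependent graph classes}, ICALP 2025, arXiv:2505.11144.

\bibitem{DKO2020}
M.~DeVos, O.~Kwon, and S.~Oum, \emph{Branch-depth: Generalizing tree-depth of graphs}, European J. Combin. \textbf{90} (2020), 103186.

\bibitem{DMT2024}
J.~Dreier, N.~M\"ahlmann, and S.~Toru\'nczyk, \emph{Flip-breakability: A combinatorial dichotomy for monadically dependent graph classes}, STOC 2024.

\bibitem{Flipper2023}
J.~Gajarsk\'y, N.~M\"ahlmann, R.~McCarty, P.~Ohlmann, M.~Pilipczuk, W.~Przybyszewski, S.~Siebertz, M.~Soko{\l}owski, and S.~Toru\'nczyk, \emph{Flipper games for monadically stable graph classes}, ICALP 2023, arXiv:2301.13735.

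\bibitem{GRS1982}
F.~Galvin, I.~Rival, and B.~Sands, \emph{A Ramsey-type theorem for traceable graphs}, J. Combin. Theory Ser.~B \textbf{33} (1982), 7--16.

\bibitem{GHNOOR2012}
R.~Ganian, P.~Hlin\v{e}n\'y, J.~Ne\v{s}et\v{r}il, J.~Obdr\v{z}\'alek, P.~Ossona de Mendez, and R.~Ramadurai, \emph{When trees grow low: Shrubs and fast MSO$_1$}, MFCS 2012.

\bibitem{GKMW2023}
J.~Geelen, O.~Kwon, R.~McCarty, and P.~Wollan, \emph{The grid theorem for vertex-minors}, J. Combin. Theory Ser.~B \textbf{158} (2023), 93--116.

\bibitem{HKOO2016}
P.~Hlin\v{e}n\'y, O.~Kwon, J.~Obdr\v{z}\'alek, and S.~Ordyniak, \emph{Tree-depth and vertex-minors}, European J. Combin. \textbf{56} (2016), 46--56.

\bibitem{KMOW2021}
O.~Kwon, R.~McCarty, S.~Oum, and P.~Wollan, \emph{Obstructions for bounded shrub-depth and rank-depth}, J. Combin. Theory Ser.~B \textbf{149} (2021), 76--91.

\bibitem{KO2014}
O.~Kwon and S.~Oum, \emph{Unavoidable vertex-minors in large prime graphs}, European J. Combin. \textbf{41} (2014), 100--127.

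\bibitem{Mahlmann2025}
N.~M\"ahlmann, \emph{Forbidden induced subgraphs for bounded shrub-depth and the expressive power of MSO}, arXiv:2501.13903, 2025.

\bibitem{Meurant1992}
G.~Meurant, \emph{A review on the inverse of symmetric tridiagonal and block tridiagonal matrices}, SIAM J. Matrix Anal. Appl. \textbf{13} (1992), 707--728.

\bibitem{NO2012}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez, \emph{Sparsity: Graphs, structures, and algorithms}, Springer, 2012.

\bibitem{OPS2025}
P.~Ossona de Mendez, M.~Pilipczuk, and S.~Siebertz, \emph{Transducing paths in graph classes with unbounded shrubdepth}, European J. Combin. (2025), arXiv:2203.16900.

\bibitem{Oum2005}
S.~Oum, \emph{Rank-width and vertex-minors}, J. Combin. Theory Ser.~B \textbf{95} (2005), 79--100.

\bibitem{Ramsey1930}
F.~P. Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. (2) \textbf{30} (1930), 264--286.

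\bibitem{VD2005}
M.~Van den Nest and B.~De Moor, \emph{Edge-local equivalence of graphs}, arXiv:math/0510246, 2005.

\end{thebibliography}

\end{document}
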